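# High overtones of the noncommutative black hole with exact Lorentzian smearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the highly damped quasinormal modes (QNM) of a massless scalar field on the noncommutative Schwarzschild black hole, keeping the Lorentzian mass distribution to all orders in the noncommutative parameter $\theta$. We derive an exact quantization condition and solve it with controlled errors, for every multipole and mass. Its roots approach $-in\kappa$, where $\kappa$ is the surface gravity, and we obtain their $1/n$ correction. Almost all of them lie behind the branch cut of the Green function and are not QNM. The $n$-th root survives only when a phase falls in a window of width $M/(12\pi\theta\kappa n)$. We then prove that the number of modes of a given multipole with $|\omega|\le\Omega$ is $O(\Omega^{1/2})$, and that this exponent is optimal. Averaged over the mass, the number grows as an explicit multiple of $\ln\Omega$. For a dense set of masses, and for the extremal remnant, the sequence of overtones terminates.

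## I. Introduction

The theory of black hole perturbations goes back to Regge and Wheeler [1] and Vishveshwara [2]. The least damped quasinormal modes are usually computed with the WKB approximation [3] or with Leaver's continued fraction [4]. The highly damped ones depend on the geometry at complex radius, and were analysed by Motl and Neitzke [5] and by Andersson and Howls [6]. For Schwarzschild and Reissner–Nordström black holes, these works give each multipole an infinite ladder of overtones, whose number in $|\omega|\le\Omega$ grows linearly with $\Omega$.

Noncommutativity can be modelled by replacing the point source with a Gaussian [7] or Lorentzian [8] distribution. Campos, Anacleto, Brito and Passos [9] computed the first scalar overtones and the shadow in the Lorentzian case. They kept the metric to first order in $\sqrt\theta$, where it is Reissner–Nordström with squared charge $8M\sqrt{\theta/\pi}$. The untruncated metric is regular and coincides with a solution of nonlinear electrodynamics found by Dymnikova [10]. Its horizons, shadow and absorption were recently studied in [11].

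High overtones of regular black holes have been discussed in [12–14], with conflicting conclusions. The closest work to ours is by Della Rocca, Pani and Sanna [15]. By a leading-order monodromy analysis they found $\mathrm{Re}\,\omega_n\to0$ and $\mathrm{Im}\,\omega_n\sim-n\kappa$ for a broad class of regular black holes, and they left degenerate horizons open. This limiting position lies on the branch cut of the Green function. The leading order therefore cannot decide whether the roots are QNM or lie on the second sheet. Second-sheet roots are known near the algebraically special frequency [16,17], and corrections to overtones that approach the cut were computed for Schwarzschild in [18].

In this work we settle this question for the exact Lorentzian metric. We recover the law of [15] for the roots and find its first correction. We then show that the ladder is almost entirely absent from the physical sheet, and we count the modes that remain. We also treat the extremal black hole. All results are analytic. We use a Bremmer-type first-order system [19] and the method of progressive paths [20].

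The paper is organized as follows. In Sec. II we derive and solve the quantization condition (Theorem 1). In Sec. III we count the modes (Theorem 2). Our conclusions are in Sec. IV, and the Appendix contains the expansion at the branch point of the metric.

## II. Noncommutative black hole with the exact Lorentzian mass distribution

Let $a=\sqrt{\pi\theta}$ and $\varepsilon=\pi a/(2M)$. The density $\rho_\theta=Ma/[\pi^2(r^2+a^2)^2]$ gives a static spherical metric with $-g_{tt}=1/g_{rr}=f$, where

$$f(r)=1-\frac{2}{\varepsilon}\left[\frac ar\arctan\frac ra-\frac{a^2}{r^2+a^2}\right].\tag{1}$$

The bracket is positive for $r>0$ and vanishes at $0$ and $\infty$. We call its maximum $\varepsilon_*/2$. We show below that $f$ has exactly two zeros with $\mathrm{Re}\,r>0$. Hence for $\varepsilon<\varepsilon_*$ there are two simple horizons $r_-<r_+$, and we put $\kappa=f'(r_+)/2$ and $\kappa_-=|f'(r_-)|/2$. They merge at $\varepsilon=\varepsilon_*$, the extremal remnant, where $a/M\approx0.452$ [11].

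For a massless scalar $\Psi=e^{-i\omega t}Y_{lm}R(r)/r$ we set $\nu=i\omega$ and use the tortoise coordinate $dx=dr/f$. The radial equation is

$$\frac{d^2R}{dx^2}=(\nu^2+V)R,\qquad V=f\left[\frac{l(l+1)}{r^2}+\frac{f'}{r}\right].\tag{2}$$

For $\mathrm{Im}\,\omega>0$, let $R_{in}\sim e^{-\nu x}$ at the horizon and $R_{up}\sim e^{\nu x}$ at infinity. These solutions are continued in $\nu$ in the standard way. Suppose $0\le\chi\le\pi$ and $\cos(\arg\nu+\chi)<0$. Then:

- $R_{up}$ is the solution that decays as $r\to e^{i\chi}\infty$.
- At a simple horizon, $R_{in}$ is $e^{-\nu x}$ times a function holomorphic at $r_+$.
- At a degenerate horizon, $R_{in}$ is the solution that decays as $r\to r_+$ with $\arg(r-r_+)=-\chi$.

Their Wronskian has a branch cut on the negative imaginary $\omega$ axis. A QNM is a zero of the Wronskian on the physical sheet, off this cut. By the symmetry $\omega\to-\bar\omega$ we consider only $\mathrm{Re}\,\omega>0$, that is, $0<\arg\nu<\pi$.

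### A. The complex radial plane

Continued from large $r$, the metric function is holomorphic outside the segment $[-ia,ia]$:

$$f=1-\frac{2M}{r}+\frac{4M}{\pi}\left[\int_0^a\frac{dt}{r^2+t^2}+\frac{a}{r^2+a^2}\right].\tag{3}$$

We need three of its properties.

(i) For $\mathrm{Re}\,r<0$ we have $-2M/r=(4M/\pi)\int_0^\infty dt/(r^2+t^2)$. So $f>1$ on the negative real axis, and $\mathrm{Im}\,f>0$ in the open second quadrant.

(ii) On the imaginary axis, approached from the right, the Taylor series of (1) gives $f(iy)\ge1$ for $0\le y<a$. For $y>a$, Eq. (3) gives $\mathrm{Im}\,f(iy)=2M/y$.

(iii) Near $ia$, write $r=ia(1-\tau)$ with $0<\arg\tau<2\pi$. Then

$$\varepsilon f=\varepsilon+\frac{2}{\tau(2-\tau)}+\frac{1}{1-\tau}\ln\frac{\tau}{2-\tau}.\tag{4}$$

Now go up the imaginary axis from $0$, passing to the right of $ia$. The argument of $f$ is zero at first. It drops by $\pi$ on the small half circle, and by another $\pi$ as $y\to\infty$, where $f\to1$. By reflection and the argument principle, $f$ has exactly two zeros in $\mathrm{Re}\,r>0$.

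Thus $f$ has no zeros in the simply connected domain $\mathcal D=\{\mathrm{Im}\,r>0\}\setminus(0,ia]$. We continue $x$ into $\mathcal D$ from $(r_+,\infty)$ and fix its real additive constant so that

$$x(ia)=iL/2,\qquad L\in\mathbb R .$$

For $\varepsilon<\varepsilon_*$, integrating along the real axis above both horizons and then up to $ia$ gives

$$\gamma\equiv\frac{\kappa L}{\pi}=1-\frac{\kappa}{\kappa_-}+\frac{2\kappa}{\pi}\int_0^a\frac{dy}{f(iy)}.\tag{5}$$

By (4) we can define a local coordinate $w=\tau[1+O(\tau\ln\tau)]$ through

$$x-iL/2=-\tfrac{i}{2}a\varepsilon w^2 .\tag{6}$$

For $j=1,\dots,4$, put $\phi_j=(2j-1)\pi/4$ and $s_j=(-1)^j$. On the ray $\arg w=\phi_j$, the right side of (6) equals $-s_ja\varepsilon|w|^2/2$.

**Lemma 1.** *There are paths $\Gamma_1,\dots,\Gamma_4$ in $\mathcal D$ that run to $ia$ from $r_-$, $r_+$, $+\infty$ and $-\infty$, respectively. The last stretch of $\Gamma_j$ is the ray $\arg w=\phi_j$, $|w|\le w_0<1/2$. Along the whole path, $s_j\,d\,\mathrm{Re}\,x\ge c|dx|$ with a constant $c>0$.*

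*Proof.* We construct the paths starting from $ia$. The function $h=\mathrm{Re}\,x$ is single-valued in the right half-plane, because the residues of $1/f$ are real. By (ii), it vanishes on $[-ia,ia]$ and increases along the rest of the imaginary axis, away from the origin. Since $x=r+2M\ln r+O(1)$, it tends to $+\infty$ at infinity.

Prolong the ray $\phi_2$ by the flow $dr/ds=-f$, along which $x$ decreases at unit rate. As $h<0$, the trajectory stays bounded and away from the imaginary axis. It cannot meet the real axis, which is invariant. Since $h\to-\infty$, it tends to $r_+$. This is $\Gamma_2$.

The ray $\phi_1$ enters the region bounded by $\Gamma_2$, $[0,ia]$ and $[0,r_+]$. Prolong it by $dr/ds=f$. Now $h>0$, so the trajectory cannot leave this region. Since $h\to+\infty$, it tends to $r_-$. This is $\Gamma_1$.

The rays $\phi_3$ and $\phi_4$ enter the second quadrant, where $\partial h/\partial\,\mathrm{Im}\,r=\mathrm{Im}f/|f|^2>0$ by (i). Prolong the first vertically upward and then horizontally to $+\infty$, at a height so large that $\mathrm{Re}f>1/2$. Prolong the second vertically downward and then horizontally to $-\infty$, so close to the real axis that $\mathrm{Re}f>1/2$. ∎

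On $\Gamma_2$ we have $\mathrm{Im}\,x=L/2$. For $\varepsilon<\varepsilon_*$, the function $e^{2\kappa x}$ is a conformal coordinate at $r_+$ that is real on the real axis. Therefore $0<\gamma<1$.

Moreover, $L/a$ is an integral along a fixed arc in the plane of $r/a$. It is analytic in $\varepsilon$ and continuous up to $\varepsilon_*$. So $L\ge0$ at extremality, and $\gamma\to0$ as $\varepsilon\to\varepsilon_*$. In particular, **$\gamma$ is a nonconstant analytic function of $\varepsilon$**.

**Lemma 2.** *For each $\delta>0$, there is no QNM with $\delta\le\arg\nu\le\pi$ and $|\nu|$ sufficiently large.*

*Proof.* Take $\chi=(\pi-\delta)/2$. Follow the flow $dr/ds=e^{i\chi}f$ through the real point where $x=0$, so that $x=e^{i\chi}s$.

For $s<0$ we have $h<0$, and the trajectory tends to $r_+$ as above. For $s>0$ it enters the upper half-plane. It cannot return to $(r_+,\infty)$, where the flow points upward, and it cannot cross $\Gamma_2\cup\Gamma_4$, where $h\le0$. Since $h\to+\infty$, it goes to infinity, with $\arg r\to\chi$.

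On this trajectory $\mathrm{Re}(\nu x)$ is monotone and $\int|V\,dx|<\infty$. The usual Volterra iteration [20] gives $R_{in}=e^{-\nu x}[1+O(1/\nu)]$ and $R_{up}=e^{\nu x}[1+O(1/\nu)]$, and likewise for their derivatives. The Wronskian is $2\nu[1+O(1/\nu)]\neq0$. ∎

### B. WKB solutions

The potential $V$ is not integrable in $x$ at $ia$. We therefore use the vector $Z=(U,W)$, with $U,W=R\pm\nu^{-1}r\,\partial_x(R/r)$. Equation (2) becomes

$$\frac{dZ}{dr}=\left[\frac{\nu}{f}\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac1r\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{l(l+1)}{2\nu r^2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]Z.\tag{7}$$

The coefficients are now bounded near $ia$, so every solution has a limit there. The matrix is traceless, so the determinant of any two solutions is constant.

Let $Z_j$ be the solution that decays at the initial end of $\Gamma_j$. We write

$$Z_j=\alpha_je^{\nu x}(1,\zeta_j)\quad(j=2,4),\qquad Z_j=\alpha_je^{-\nu x}(\zeta_j,1)\quad(j=1,3),$$

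with $\alpha_j\to1$ and $\zeta_j\to0$ at that end. Put $\lambda_j=s_jl(l+1)/(2\nu)$ and $\mathcal K=e^{-2s_j\nu[x(r)-x(r')]}$. Then (7) is equivalent to

$$\zeta_j(r)=\int^r\mathcal K\left[\frac{1-\zeta_j^2}{r'}-\frac{\lambda_j(1+\zeta_j)^2}{r'^2}\right]dr',\qquad \ln\alpha_j(r)=\int^r\left[\frac{\zeta_j}{r'}+\frac{\lambda_j(1+\zeta_j)}{r'^2}\right]dr',\tag{8}$$

where the integrals run along $\Gamma_j$.

Fix $\delta$ small and let $|\arg\nu|\le\delta$. By Lemma 1, $|\mathcal K|\le e^{-c|\nu|\ell}$, where $\ell=\int_{r'}^r|dx|$. We also have $|dr/r|=|f/r|\,|dx|$. The factor $|f/r|$ tends to zero at the initial end, is comparable to an increasing function along $\Gamma_j$, and behaves as $1/|w|$ near $ia$. Hence

$$J(r)\equiv\int^r\left|\mathcal K\,\frac{dr'}{r'}\right|\le C\min\left(|\nu|^{-1/2},\frac{|f/r|}{|\nu|}\right).\tag{9}$$

For large $|\nu|$, the first equation in (8) is thus a contraction on $\sup|\zeta_j|\le1$. Its solution is holomorphic in $\nu$ and obeys

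$$|\zeta_j|\le3J,\qquad \zeta_j=\zeta_j^{(1)}+O(J/|\nu|),\qquad \ln\alpha_j=O\!\left(\frac{\ln|\nu|}{|\nu|}\right),\tag{10}$$

where $\zeta_j^{(1)}=\int^r\mathcal K\,dr'/r'$. The paths can be chosen locally continuously in $\varepsilon$. All our estimates are therefore uniform on compact subsets of $(0,\varepsilon_*)$.

### C. Quantization condition

Define $S(\nu)$ and $T(\nu)$ by

$$Z_4\propto Z_2+SZ_3,\qquad Z_3=c_0Z_1+TZ_2 .$$

Evaluating determinants at $ia$, we find $c_0\ne0$ and

$$S=e^{i\nu L}\,\frac{\alpha_2}{\alpha_3}\,\frac{\zeta_4-\zeta_2}{1-\zeta_3\zeta_4},\qquad T=e^{-i\nu L}\,\frac{\alpha_3}{\alpha_2}\,\frac{\zeta_3-\zeta_1}{1-\zeta_1\zeta_2}.\tag{11}$$

A star will denote reflection: $T^*(\nu)=\overline{T(\bar\nu)}$ and $Z^*(r,\nu)=\overline{Z(\bar r,\bar\nu)}$. By (10),

$$|S|,\ |T^*|\le C|\nu|^{-1/2}e^{-L\,\mathrm{Im}\,\nu},\qquad |T|\le C|\nu|^{-1/2}e^{L\,\mathrm{Im}\,\nu}.\tag{12}$$

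The outgoing solution is $Z_4$. On $(r_+,\infty)$ we have $Z_2^*=Z_2$ and $Z_3^*=Z_3$. Writing the ingoing solution there as $Z_3+tZ_2$, the QNM condition is $St=1$.

Let $\varepsilon<\varepsilon_*$, $\nu/\kappa\notin\mathbb Z$ and $\mu=e^{i\pi\nu/\kappa}$. On $(r_-,r_+)$, the continuations of $x$ from above and from below differ by $i\pi/\kappa$. Since $Z_1$ and $Z_2$ are Frobenius solutions, $Z_2=\mu Z_2^*$ and $Z_1=\mu^{-1}Z_1^*$ on this interval. The ingoing solution continued from above must be $\mu^{-1}$ times its continuation from below:

$$c_0Z_1+(T+t)Z_2=\mu^{-1}\left[c_0^*Z_1^*+(T^*+t)Z_2^*\right].$$

The coefficients of $Z_2$ give $T+t=\mu^{-2}(T^*+t)$. We arrive at the exact condition

$$1-\mu^2=S\,(\mu^2T-T^*).\tag{13}$$

For $\varepsilon=\varepsilon_*$, the ingoing solution is $Z_1^*\propto Z_3-T^*Z_2$, and the condition is

$$1+ST^*=0.\tag{14}$$

The last ingredient is proved in the Appendix.

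**Lemma 3.** *Let $\varepsilon<\varepsilon_*$, let $\nu\to+\infty$ be real, and put $\sigma=a^{-1}\sqrt{2M/\nu}$. Then*

$$S=\sigma e^{i\nu L-i\pi/4}[1+O(\sigma)],\qquad T=\sigma e^{-i\nu L+5i\pi/4}[1+O(\sigma)],\tag{15}$$

$$\arg T=-\nu L+\frac{5\pi}{4}-\frac{\sigma}{3\sqrt2}+\sigma^2\,[Q(\ln\sigma)+o(1)],\tag{16}$$

$$\arg(-ST)=\frac{\pi\sigma^2}{24}+O(\sigma^3|\ln\sigma|^3).\tag{17}$$

*Here $Q$ is a real quadratic polynomial. Its constant term is continuous in $\varepsilon$, and its other coefficients are analytic in $\varepsilon$.*

### D. Results

For $\varepsilon<\varepsilon_*$ we define

$$A=\frac{M}{12\pi\theta\kappa},\qquad b=\frac{1}{3\pi}\sqrt{\frac{M}{\pi\theta\kappa}}.$$

At $\nu=n\kappa$ we have $\sigma^2=24A/n$. Equation (16) then reads $\pi^{-1}\arg T=\Phi(n)+o(1/n)$ modulo 1, where

$$\Phi(n)=\frac14-\gamma n-\frac{b}{\sqrt n}+\frac{P(\ln n)}{n}\tag{18}$$

and $P$ is a real quadratic polynomial with the same regularity as $Q$.

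**Theorem 1.** *Fix $l\ge0$.*

*(a) For $\varepsilon=\varepsilon_*$, there is no QNM with $\mathrm{Re}\,\omega>0$ and $|\omega|$ sufficiently large.*

*(b) For $\varepsilon<\varepsilon_*$ and each large integer $n$, Eq. (13) has exactly one root near $\nu=n\kappa$. It is simple, and its frequency is*

$$\omega_n=-in\kappa-\frac{M}{\pi^2\theta\,n}\left(1+i\,e^{2\pi i\gamma n}\right)+O(n^{-3/2}).\tag{19}$$

*The QNM with $\mathrm{Re}\,\omega>0$ and large $|\omega|$ are exactly those $\omega_n$ whose real part is positive.*

*(c) For every $\eta>0$ and all sufficiently large $n$,*

$$\mathrm{Re}\,\omega_n>0\quad\text{if}\quad\Phi(n)\in\left(\frac{\eta}{n},\frac{A-\eta}{n}\right)\bmod1,$$

$$\mathrm{Re}\,\omega_n<0\quad\text{if}\quad\Phi(n)\notin\left(-\frac{\eta}{n},\frac{A+\eta}{n}\right)\bmod1 .$$

*Parts (b) and (c) are uniform on compact subsets of $(0,\varepsilon_*)$.*

The real part of (19) is

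$$\mathrm{Re}\,\omega_n=-\frac{2M}{\pi^2\theta\,n}\sin^2\!\left(\pi\gamma n-\frac\pi4\right)+O(n^{-3/2}).$$

The leading term is never positive, which places the roots on the second sheet. Part (c) identifies the exceptions near the zeros of the sine.

*Proof.* By Lemma 2 it suffices to consider $0\le\arg\nu\le\delta$. In this sector (12) and $L\ge0$ give $ST^*=O(1/\nu)$. So (14) has no large roots, which proves (a).

For (b), note that $|\mu|\le1$ in the sector, so the right side of (13) is $O(1/\nu)$. Every large root is therefore within $O(1/\nu)$ of some $n\kappa$. We rewrite (13) as

$$F(\nu)\equiv\sin\frac{\pi\nu}{\kappa}+S\,G=0,\qquad G=\frac{\mu T-\mu^{-1}T^*}{2i}.$$

In the disc $|\nu-n\kappa|\le\kappa/4$, the functions $S$, $G$ and their derivatives are $O(\sigma)$, by (12) and Cauchy's estimate. Rouché's theorem gives one simple root $\nu_n=n\kappa+O(\sigma^2)$. Within a distance $O(\sigma^2)$ of $n\kappa$,

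$$F'=(-1)^n(\pi/\kappa)[1+O(\sigma^2)].\tag{20}$$

Since $F(n\kappa)=(-1)^nS\,\mathrm{Im}\,T$, we get $\nu_n-n\kappa=-(\kappa/\pi)\,S\,\mathrm{Im}\,T\,[1+O(\sigma^2)]$. Inserting (15) gives (19).

For (c), let $\Theta=\arg T$ and $\Delta=\arg(-ST)$, both taken at $\nu=n\kappa$. Then $\sin(\arg S)=\sin(\Theta-\Delta)$. On the real axis $G$ is real, and $\mathrm{Re}\,F$ has a real zero $\nu^\circ$ with

$$|\nu^\circ-n\kappa|\le C\sigma|G(n\kappa)|\le C\sigma^2|\sin\Theta| .$$

At this point $F=iG\,\mathrm{Im}\,S$, and the derivative bounds give

$$G(\nu^\circ)=(-1)^n|T|\sin\Theta\,[1+O(\sigma^2)],\qquad \mathrm{Im}\,S(\nu^\circ)=|S|\left[\sin(\Theta-\Delta)+O(\sigma^2|\sin\Theta|)\right].$$

Using (20) between $\nu^\circ$ and $\nu_n$, we obtain

$$\mathrm{Re}\,\omega_n=\mathrm{Im}\,\nu_n=-\frac\kappa\pi|ST|\,\sin\Theta\left[\sin(\Theta-\Delta)+O(\sigma^2|\sin\Theta|)\right][1+O(\sigma^2)].\tag{21}$$

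Modulo $\pi$, this is positive for $0<\Theta<\Delta(1-C\sigma^2)$ and negative for $\Delta(1+C\sigma^2)<\Theta<\pi$. Finally, $\Theta/\pi=\Phi(n)+o(1/n)$ modulo 1, and $\Delta/\pi=A/n+o(1/n)$ by (17). ∎

Equation (21) also shows that the surviving modes have $0<\mathrm{Re}\,\omega_n=O(n^{-3})$.

## III. Number of quasinormal modes

We now set $M=1$, so that varying $\varepsilon$ is the same as varying the mass in units of $\sqrt\theta$. For fixed $l$, let $\mathcal N(\Omega)$ be the number of QNM with $\mathrm{Re}\,\omega>0$ and $1\le|\omega|\le\Omega$.

Once the poles of $R_{in}$ are divided out, the Wronskian continues holomorphically across the cut and depends continuously on $\varepsilon\in(0,\varepsilon_*)$. The modes below the threshold of Theorem 1 thus contribute a locally bounded constant. At $\varepsilon_*$ they are finite in number by holomorphy.

**Theorem 2.** *For every $l\ge0$ the following hold.*

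*(a) $\mathcal N(\Omega)=O(\Omega^{1/2})$ for every $\varepsilon\in(0,\varepsilon_*]$.*

*(b) $\mathcal N$ is bounded for $\varepsilon=\varepsilon_*$, and for the dense set of $\varepsilon$ at which $\gamma$ is rational.*

*(c) If a compact interval $I\subset(0,\varepsilon_*)$ avoids the isolated critical points of $\gamma$, then*

$$\int_I\mathcal N(\Omega)\,d\varepsilon\ \sim\ \ln\Omega\int_I\frac{M}{12\pi\theta\kappa}\,d\varepsilon\qquad(\Omega\to\infty).\tag{22}$$

*For almost every $\varepsilon$ we have $\mathcal N(\Omega)=O\big((\ln\Omega)^{1+s}\big)$ for every $s>0$.*

*(d) For a residual set of $\varepsilon$, $\limsup\mathcal N(\Omega)/\Omega^s=\infty$ for every $s<1/2$. Hence the exponent in (a) is optimal.*

*Proof.* The extremal case is Theorem 1(a), so let $\varepsilon<\varepsilon_*$.

(a) We count the integers $n\in[N,2N]$ for which $\Phi(n)$ is within $C/N$ of an integer. The argument is of the kind used for lattice points near a convex curve [21].

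By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le N$ and $|\gamma-p/q|\le1/(qN)$. Put

$$\psi(t)=\Phi(t)-\frac14+\frac{pt}{q}=\left(\frac pq-\gamma\right)t-\frac{b}{\sqrt t}+\frac{P(\ln t)}{t}.$$

For each counted $n$, the value $\psi(n)$ is within $C/N$ of a level $y\in(4q)^{-1}\mathbb Z$ with $y\equiv pn/q-1/4$ modulo 1. The level determines $n$ modulo $q$. The range of $\psi$ has length $O(1/q+N^{-1/2})$, so only $O(1+qN^{-1/2})$ levels occur. Moreover,

$$\psi''=-\tfrac34b\,t^{-5/2}[1+o(1)],\qquad t\psi'=\psi+\tfrac32b\,t^{-1/2}[1+o(1)].\tag{23}$$

By concavity, the set $\{|\psi-y|\le C/N\}$ consists of at most two intervals, each of length $O(N^{3/4})$. Fix a small constant $c_1>0$.

If $q\ge c_1N^{1/2}$, the count is $O(qN^{-1/2})\cdot O(1+N^{3/4}/q)=O(N^{1/2})$.

If $q<c_1N^{1/2}$, there are $O(1)$ levels. Each satisfies $y=0$ or $|y|>N^{-1/2}/(4c_1)$. In both cases the second relation in (23) gives $|\psi'|\ge cN^{-3/2}$ on the intervals, provided $c_1$ is small. Their length is then $O(N^{1/2})$.

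Summing over dyadic $N$ proves (a).

(b) If $\gamma$ is rational, $1/4-\gamma n$ takes finitely many values modulo 1. By (18), the distance from $\Phi(n)$ to the integers is at least $b/(2\sqrt n)$ for large $n$. This exceeds the width of the window. Such $\varepsilon$ are dense because $\gamma$ is analytic and nonconstant.

(c) Replace the constant term of $P$ by a smooth function of $\varepsilon$ within $\eta$ of it. Then $\Phi(n)$ is monotone in $\varepsilon$ on $I$, with derivative $-n\gamma'[1+o(1)]$. Over each period of this phase, the window occupies a fraction $[A+O(\eta)+o(1)]/n$. Since $\eta$ is arbitrary, the set $\mathcal E_n=\{\varepsilon\in I:\mathrm{Re}\,\omega_n>0\}$ has measure

$$|\mathcal E_n|=\frac1n\left[\int_IA\,d\varepsilon+o(1)\right].$$

Summing over $n\le\Omega/\kappa+O(1)$ gives (22).

Also $\sum_n|\mathcal E_n|(\ln n)^{-1-s}<\infty$. So $\sum_n\mathbf 1_{\mathcal E_n}(\ln n)^{-1-s}$ converges almost everywhere, which gives the stated bound.

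(d) Every interval contains an $\varepsilon_0$ with $\gamma'(\varepsilon_0)\neq0$ and $\gamma(\varepsilon_0)=p/q$ in lowest terms, where $4$ divides $q$. Take large $N$ with $pN/q\equiv1/4$ modulo 1, and define $\psi$ as above.

By the intermediate value theorem there is $\varepsilon_N=\varepsilon_0+O(N^{-3/2})$ at which $\psi(N)=A/(2N)$. At this parameter, $\psi'=O(N^{-3/2})$ on $[N,2N]$. For small $c>0$, every $n\equiv N\pmod q$ in $[N,N+cN^{1/2}]$ therefore lies in the middle third of the window. This gives at least $cN^{1/2}/q$ modes, and they persist on a neighbourhood of $\varepsilon_N$.

Thus, for each integer $m$, there is a dense open set of $\varepsilon$ on which $\mathcal N(\Omega)>\Omega^{1/2-1/m}$ for some $\Omega>m$. The intersection of these sets is residual. ∎

## IV. Conclusions

We have determined the highly damped scalar spectrum of the Lorentzian noncommutative black hole without expanding in $\theta$. The roots of the quantization condition are given by (19), and almost all of them lie on the second sheet. The linear growth of the number of overtones for the truncated metric is replaced by logarithmic growth on average and by at most square-root growth for every mass. For the remnant and for a dense set of masses, the overtones terminate.

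The zero-mass shadow found in [9] is also a feature of the truncation. A circular light ray requires $3\mathcal M/r-\mathcal M'=1$, where $\mathcal M=r(1-f)/2$ is increasing. Since $2\mathcal M/r\le\varepsilon_*/\varepsilon$, there is none below two thirds of the remnant mass.

Our results concern large $n$ at fixed $l$, and we have not made the threshold explicit. The expansion parameter is $\sigma^2=2M/(\pi\theta\kappa n)$, so there is no conflict with the low overtones tabulated in [9]. We have proved the logarithmic law (22) as an average over the mass. Whether it holds for almost every individual mass remains open.

## Appendix: proof of Lemma 3

Let $\nu$ be real and put $k=\nu a\varepsilon=\pi/\sigma^2$. On the last stretch of $\Gamma_j$,

$$\mathcal K=e^{-k(|w'|^2-|w|^2)},\qquad -\frac{dr}{r}=dg,\qquad g=-\ln(1-\tau).$$

The rest of the path contributes exponentially little to $\zeta_j(ia)$. We shall use $e^{2i\phi_j}=-is_j$.

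**1. The local coordinate.** From (4) and (6), $w^2=2\int_0^\tau d\tau'/(\varepsilon f)$. Showing only the highest power of the logarithm at each order,

$$\frac{1}{\varepsilon f}=\tau-\tau^2\ln\tau+\tau^3\ln^2\tau+\cdots,\qquad w=\tau-\frac{\tau^2}{3}\ln\tau+\frac{7\tau^3}{36}\ln^2\tau+\cdots.$$

The omitted coefficients are real polynomials in $\varepsilon$. Inverting, and using $2/9-7/36=1/36$, we obtain

$$g=w+w^2\left(\tfrac13\ln w+g_0\right)+w^3Q_0(\ln w)+O(w^4\ln^3w).\tag{A1}$$

Here $g_0$ is real, and $Q_0$ is a real quadratic polynomial with leading coefficient $1/36$. Also $g'=1+O(w\ln w)$.

**2. The linear term.** Along a ray,

$$\int_0^{e^{i\phi}\infty}e^{-k|w|^2}d(w^m)=e^{im\phi}k^{-m/2}\Gamma(1+m/2).$$

In particular, $\zeta_j^{(1)}(ia)=\frac\sigma2e^{i\phi_j}+O(\sigma^2\ln\sigma)$.

The differences $\zeta_4^{(1)}-\zeta_2^{(1)}$ and $\zeta_3^{(1)}-\zeta_1^{(1)}$ involve the opposite rays $\beta\pm\pi/2$, with $\beta=5\pi/4$ and $\beta=3\pi/4$, respectively. Call them $I_\beta$. A term $w^m$ in $g$ contributes

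$$H(m)=2i\sin(\pi m/2)\,e^{im\beta}k^{-m/2}\Gamma(1+m/2),$$

and each factor $\ln w$ acts as $\partial_m$. We have

$$H(1)=i\sigma e^{i\beta},\qquad H(2)=0,\qquad \frac{H'(2)}{H(1)}=-\sigma e^{i\beta},\qquad \frac{H(3)}{H(1)}=-\frac{3\sigma^2}{2\pi}e^{2i\beta}.$$

At $m=3$, $(\ln H)'$ equals $\ln\sigma+i\beta$ plus a real constant, and $(\ln H)''$ is a real constant. Hence

$$I_\beta=i\sigma e^{i\beta}\left[1-\frac\sigma3e^{i\beta}-\frac{3\sigma^2}{2\pi}e^{2i\beta}Q_1(\ln\sigma+i\beta)+O(\sigma^3|\ln\sigma|^3)\right],\tag{A2}$$

where $Q_1$ is a real quadratic polynomial, independent of $\beta$, with leading coefficient $1/36$.

For both values of $\beta$ we have $\cos2\beta=0$. The argument of the bracket is therefore

$$-\frac\sigma3\sin\beta-\sigma^2\sin2\beta\left[\frac1{18}+\frac{3}{2\pi}\left(Q_1(\ln\sigma)-\frac{\beta^2}{36}\right)\right]+O(\sigma^3|\ln\sigma|^3).\tag{A3}$$

Both $\sin\beta$ and $\sin2\beta$ change sign between the two values of $\beta$. In the sum of the two arguments only the $\beta^2$ term survives, and it equals

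$$\frac{3\sigma^2}{2\pi}\cdot\frac1{36}\left(\frac{25\pi^2}{16}-\frac{9\pi^2}{16}\right)=\frac{\pi\sigma^2}{24}.\tag{A4}$$

**3. The remaining terms of $\zeta_j$.** Define

$$\zeta_j^{(0)}(w)=e^{i\phi_j}k^{-1/2}E(\sqrt k\,|w|),\qquad E(s)=\int_s^\infty e^{s^2-t^2}dt=\frac1{2s}+O(s^{-3}).$$

The bound on $g'-1$, together with (9) and (10), gives on the last stretch

$$|\zeta_j^{(1)}-\zeta_j^{(0)}|+|\zeta_j-\zeta_j^{(0)}|\le C\sigma^2\,\big|\ln|w|\big|.\tag{A5}$$

Up to errors $O(\sigma^4\ln\sigma)$, the term $-\zeta_j^2$ in (8) contributes

$$-e^{3i\phi_j}k^{-3/2}\int_0^\infty e^{-s^2}E(s)^2ds$$

to $\zeta_j(ia)$, and the term in $\lambda_j$ contributes $-\lambda_j\sigma e^{i\phi_j}/(2ia)$. Both are real multiples of $is_j\sigma^3e^{i\phi_j}$. Thus

$$\zeta_j(ia)=\zeta_j^{(1)}(ia)+is_jB\,\sigma^3e^{i\phi_j}+O(\sigma^4\ln\sigma),$$

with $B$ real and independent of $j$. Up to relative errors $O(\sigma^3\ln\sigma)$, it follows that

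$$\zeta_4-\zeta_2=I_{5\pi/4}(1+2iB\sigma^2),\qquad \zeta_3-\zeta_1=I_{3\pi/4}(1-2iB\sigma^2),$$

$$1-\zeta_3\zeta_4=1-\zeta_1\zeta_2=1+\sigma^2/4 .\tag{A6}$$

Equations (10), (11), (A2) and (A6) give (15). In the product $ST$, the factors $\alpha_j$ and $e^{\pm i\nu L}$ cancel. So do the phases proportional to $B$, and the denominators are real to the required order. Hence (A4) gives (17).

**4. The amplitudes.** In $\nu\ln\alpha_j(ia)$, the term in $\lambda_j$ converges. By (10), we may replace $\zeta_j$ with $\zeta_j^{(1)}$ in the other term, up to $o(1)$.

At each point other than $ia$, $\nu\zeta_j^{(1)}\to s_jf/(2r)$. Outside the last stretch, (9) supplies an integrable majorant. On the last stretch, $\nu(\zeta_j^{(1)}g'-\zeta_j^{(0)})$ converges pointwise and is bounded by $C|\ln|w||$, by (9) and (A5). Dominated convergence applies to both parts. The remaining piece is

$$\int_0^{w_0e^{i\phi_j}}\zeta_j^{(0)}dw=-\frac{is_j}{k}\left[\frac14\ln k+\text{const}+o(1)\right].$$

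Therefore

$$\ln\alpha_j(ia)=\sigma^2\left[-\frac{is_j}{4\pi}\ln\frac{\pi}{\sigma^2}+C_j+o(1)\right].$$

The convergence is locally uniform in $\varepsilon$, so $C_j$ is continuous in $\varepsilon$. Inserting this, (A6) and (A3) with $\beta=3\pi/4$ into (11) gives (16). ∎

## References

[1] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957).

[2] C. V. Vishveshwara, Nature **227**, 936 (1970).

[3] S. Iyer and C. M. Will, Phys. Rev. D **35**, 3621 (1987).

[4] E. W. Leaver, Proc. R. Soc. Lond. A **402**, 285 (1985).

[5] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003).

[6] N. Andersson and C. J. Howls, Class. Quantum Grav. **21**, 1623 (2004).

[7] P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).

[8] K. Nozari and S. H. Mehdipour, Class. Quantum Grav. **25**, 175015 (2008).

[9] J. A. V. Campos, M. A. Anacleto, F. A. Brito and E. Passos, arXiv:2103.10659.

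[10] I. Dymnikova, Class. Quantum Grav. **21**, 4417 (2004).

[11] B. Santos, A. A. Araújo Filho and A. F. Santos, arXiv:2612.36876.

[12] P. R. Giri, arXiv:hep-th/0604188.

[13] A. Flachi and J. P. S. Lemos, arXiv:1211.6212.

[14] C. Lan and Y.-F. Wang, Chin. Phys. C **47**, 025103 (2023).

[15] M. Della Rocca, P. Pani and A. P. Sanna, arXiv:2610.37028.

[16] P. T. Leung, A. Maassen van den Brink, K. W. Mak and K. Young, arXiv:gr-qc/0307024.

[17] K. Kubota and H. Motohashi, arXiv:2605.17840.

[18] M. Casals and A. C. Ottewill, Phys. Rev. D **86**, 024021 (2012).

[19] H. Bremmer, Commun. Pure Appl. Math. **4**, 105 (1951).

[20] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[21] M. N. Huxley, *Area, Lattice Points and Exponential Sums* (Oxford University Press, 1996).
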